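# Heat kernels of real powers of Laplacians by termwise subordination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Anghel's small-time expansion of the kernel of $e^{-t\Delta^r}$, $0<r<1$, with all its coefficients. We insert the ordinary heat expansion into the subordination formula and evaluate one scalar integral exactly. The same decomposition gives her non-locality and non-triviality theorems. It also proves her blow-up theorem, previously known for $r=1/2$, for every $r\in(0,1)$, as she conjectured.

## 1. Results

Let $\Delta\ge0$ be a self-adjoint generalized Laplacian on a Hermitian bundle $\mathcal E$ over a closed Riemannian $n$-manifold $M$. Fix $r\in(0,1)$. Write $p_s$, $h_t$ and $P$ for the kernels of $e^{-s\Delta}$, $e^{-t\Delta^r}$ and the projection onto $\ker\Delta$. Write $q_z$ for the kernel of $\Delta^z$, where $\Delta^z=0$ on $\ker\Delta$. On the diagonal, $q_z$ means the meromorphic continuation from $\operatorname{Re}z<-n/2$, which we construct below.

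Fix a smooth function $w$ on $M\times M$ that equals $d(x,y)^2$ near the diagonal and is positive off it. Put $\gamma_j=j-n/2$. Our input, as in [A], is the Minakshisundaram–Pleijel expansion [BGV, Theorem 2.30]. It says that there are smooth sections $a_j$ of $\mathcal E\boxtimes\mathcal E^*$, supported near the diagonal, such that for $N>n/2$ and every $\ell$,

$$
\Big\|p_s-e^{-w/4s}\sum_{j=0}^N a_js^{\gamma_j}\Big\|_{C^\ell}=O\big(s^{N-(n+\ell)/2}\big)\qquad(s\to0).\tag{1}
$$

The value $a_j(x,x)$ depends only on the data near $x$. We also use that, by the eigensection expansion, $p_s-P$ decays exponentially in every $C^\ell$ norm as $s\to\infty$.

Set $a_j=0$ for $j\notin\mathbb N_0=\{0,1,\dots\}$. Let $\operatorname{FP}$ denote the constant term of a Laurent series, and put

$$
c_k=\frac{(-1)^k}{k!\,\Gamma(-rk)},\qquad G(z)=\frac{\Gamma(-z/r)}{r\,\Gamma(-z)},\qquad Z(z)=\Gamma(-z)\,q_z .
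$$

Thus $c_k=0$ exactly when $rk\in\mathbb Z$.

The sign $\sim$ has the following meaning. After the terms with exponent at most $\mu$ are subtracted, the $i$-th $t$-derivative of the remainder is $O(t^{\mu-i})$ in $C^\ell$, for all $\mu,i,\ell$.

The main theorem is the following.

**Theorem 1.**

**(a)** *Off the diagonal, $h$ is smooth up to $t=0$, with Taylor series $\sum_{k\ge1}\frac{(-t)^k}{k!}q_{rk}$. The terms with $rk\in\mathbb Z$ vanish.*

**(b)** *On the diagonal,*

$$
h_t\sim\sum_{j\ge0}a_j\operatorname*{FP}_{z=\gamma_j}\big(G(z)t^{z/r}\big)+\sum_{k\ge1}c_k\,t^k\operatorname*{FP}_{z=rk}Z(z).\tag{2}
$$

*Explicitly, $h_t\sim\sum A_\nu t^\nu+\sum B_kt^k\log t$, with exactly the following terms, where $j,k\in\mathbb N_0$.*

1. *If $\nu=\gamma_j/r\notin\mathbb N_0$, then $A_\nu=\dfrac{\Gamma(-\nu)}{r\,\Gamma(-r\nu)}\,a_j$.*
2. *If $rk\in\mathbb Z$, then $A_k=(-1)^{k-rk}\dfrac{(rk)!}{k!}\,a_{n/2+rk}$. For $k\ge1$ this equals $\dfrac{(-1)^k}{k!}q_{rk}$.*
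3. *If $rk\notin\mathbb Z$ and $n/2+rk\notin\mathbb Z$, then $A_k=\dfrac{(-1)^k}{k!}q_{rk}$.*
4. *If $rk\notin\mathbb Z$ and $n/2+rk\in\mathbb Z$, then*
$$
B_k=-\frac{c_k}{r}\,a_{n/2+rk},\qquad A_k=c_k\operatorname*{FP}_{z=rk}Z(z)+a_{n/2+rk}\operatorname*{FP}_{z=rk}G(z).
$$

This contains all the cases of the diagonal theorem of [A]:

- For even $n$, line 1 vanishes when $\nu>0$, and the constant term is $a_{n/2}$.
- For odd $n$, line 2 vanishes.
- Line 4, the only source of logarithms, occurs exactly when $n$ is odd, $r=\alpha/\beta$ in lowest terms with $\beta$ even, and $k$ is an odd multiple of $\beta/2$.

Section 6 records a few slips in the statement in [A] that are corrected here.

Following [A], call a section *locally computable* if it is assigned to the data (metric, Hermitian bundle, connection and potential) in a way that respects local isomorphisms of the data.

**Theorem 2.** *Fix $n$ and $r$.*

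**(a)** *The $B_k$ and the coefficients in lines 1 and 2 are locally computable.*

**(b)** *If $rk\notin\mathbb Z$, no locally computable $C$ satisfies $\int_M\operatorname{tr}A_k=\int_M\operatorname{tr}C$ for all data. In particular, $A_k$ is not locally computable.*

**(c)** *Apart from the vanishing listed above, no coefficient in lines 1–4 is zero for every $\Delta$.*

To describe both regimes of Theorem 1 at once, let $X=[0,\infty)\times M\times M$. On $Q=[0,\infty)^2\setminus\{0\}$ define $\rho>0$ and $\omega_0\in[0,1]$ by

$$
t=\rho^{2r}\omega_0,\qquad w=\rho^2(1-\omega_0^2).
$$

These are smooth coordinates on $Q$, because $t^2\rho^{-4r}+w\rho^{-2}$ decreases from $\infty$ to $0$ with negative $\rho$-derivative.

Near the diagonal write $x=\exp_y(\rho\omega')$. Then $\omega=(\omega_0,\omega')$ lies in the closed unit hemisphere of $\mathbb R\oplus T_yM$. Let $X_r$ be obtained from $X\setminus(\{0\}\times\mathrm{Diag})$ by allowing $\rho=0$ in the coordinates $(\rho,\omega,y)$. It is a manifold with corners, with front face $\{\rho=0\}$ and lateral face $\{\omega_0=0\}$. For $r=1/2$ it is the standard blow-up used in [A].

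**Theorem 3.** *For every $r\in(0,1)$ there are sections $U,W\in C^\infty(X_r)$ and $V\in C^\infty(X)$ of $\mathcal E\boxtimes\mathcal E^*$ such that*

$$
h=\rho^{-n}\omega_0\,U+\rho\log\rho\;\omega_0\,W+tV .
$$

*One can take $W=0$ unless $n$ is odd and $r$ is rational with even denominator.*

For $r=1/2$ the term $tV=\rho\omega_0V$ can be absorbed into the first term. This gives exactly the blow-up theorem of [A].

For general $r$, Taylor expansion of $V$ in $t=\rho^{2r}\omega_0$ shows that $h$ is polyhomogeneous conormal on $X_r$. At the lateral face its expansion involves only $\omega_0^k$ with $k\ge1$. At the front face it involves only $\rho^{i-n}$, $\rho^{i+2rk}$ and, if $W\ne0$, $\rho^{i+1}\log\rho$, with integers $i\ge0$ and $k\ge1$.

### Previous work

The general form of the diagonal expansion comes from pseudodifferential calculus [DG, G]. Bär and Moroianu [BM] found the coefficients for $r=1/m$ and $\Delta>0$. Fulling [F] studied square roots through Riesz means. The most complete results I know are Anghel's [A]: Theorems 1 and 2, and Theorem 3 for $r=1/2$. She conjectured polyhomogeneity for all $r$ on a suitable blow-up, which she left unspecified.

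The simplest earlier proof of Theorem 1 that I know is hers, which extends [BM]. It writes $h_t$ as an inverse Mellin integral, bounds the continued kernel $Z$ in vertical strips, and estimates $\Gamma(z)/\Gamma(rz)$ by Stirling's formula. It then shifts the contour and computes residues case by case. Her non-locality proof uses the functional equation of the Epstein zeta function. Her blow-up theorem needs a separate computation with incomplete Gamma functions for each parity of $n$.

Subordination is due to Bochner [B], and the series for its density is in Pollard [P]. For subordinate semigroups on closed manifolds, see [BB] for the leading trace term and [GG] for two-sided kernel bounds. Anghel uses the explicit density for $r=1/2$ in her blow-up theorem. Barvinsky, Kalugin and Wachowski [BKW] integrate the heat expansion termwise, using analytic continuation, to obtain the local terms for general functions of $\Delta$. They leave the global terms aside and do not estimate the remainder. Step 3 below is an exactly solvable instance of singular asymptotics in the sense of [BS]. None of these results is assumed here.

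### What is new

All three theorems follow from one decomposition, (7) below. Given (1) and the classical Lemma 4, which we prove, the only estimate needed for Theorem 1 is a differentiation under the integral sign. There are no bounds in vertical strips, no Stirling formula and no contour shift. Formula (2) is proved for all $n$ and $r$ at once.

Non-locality reduces to the positivity of an integrand. The blow-up theorem reduces to Euler's equation for homogeneous functions. To my knowledge, Theorem 3 is new for $r\ne1/2$.

## 2. The subordination formula

**Lemma 4.** *The function $\Phi(u)=\sum_{k\ge1}c_ku^k$ is entire. It decays exponentially as $u\to+\infty$, and so does each derivative. Moreover,*

$$
\int_0^\infty\Phi(u)\,u^{z}\,\frac{du}u=\frac{\Gamma(z)}{\Gamma(rz)}\qquad(\operatorname{Re}z>0),\tag{3}
$$

$$
e^{-t\lambda^r}=\int_0^\infty\Phi(ts^{-r})\,e^{-s\lambda}\,\frac{ds}s\qquad(t>0,\ \lambda\ge0).\tag{4}
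$$

*Proof.* Since $r<1$, there is $\theta\in(\pi/2,\pi)$ with $r\theta<\pi/2$. Let $\mathcal C$ be the boundary of $\{|\zeta|\ge1,\ |\arg\zeta|\le\theta\}$, run from $\infty e^{-i\theta}$ to $\infty e^{i\theta}$. On $\mathcal C$ the function $e^\zeta$ decays exponentially, and $\operatorname{Re}\zeta^r\ge\cos r\theta>0$. Hence

$$
u\longmapsto\frac1{2\pi i}\int_{\mathcal C}e^{\zeta-u\zeta^r}\,d\zeta
$$

is entire, and each derivative is $O(e^{-u\cos r\theta})$ for $u\ge0$. By Hankel's formula

$$
\frac1{2\pi i}\int_{\mathcal C}e^\zeta\zeta^{-z}\,d\zeta=\frac1{\Gamma(z)},
$$

its Taylor coefficients are the $c_k$, so it equals $\Phi$. Since $\int_0^\infty e^{-u\zeta^r}u^{z-1}du=\Gamma(z)\zeta^{-rz}$, Fubini and Hankel's formula give (3).

Let $\lambda>0$. Multiply either side of (4) by $t^{z-1}$, with $\operatorname{Re}z=1$, and integrate over $t>0$. The integrals converge absolutely, and by (3) both equal $\Gamma(z)\lambda^{-rz}$. Uniqueness of the Fourier transform in the variable $\log t$ gives (4). The case $\lambda=0$ follows by dominated convergence, since $\Phi(0)=0$. ∎

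## 3. Proof of Theorem 1

**Step 1: subordinate the heat expansion.** We have

$$
h_t=\int_0^\infty\Phi(ts^{-r})\,p_s\,\frac{ds}s.\tag{5}
$$

Indeed, the integral converges in every $C^\ell$ norm by (1) and Lemma 4, and by (4) both sides act identically on eigensections.

Fix $\ell\ge1$ and take $N=n+2\ell$. Put

$$
R_s=p_s-\mathbf 1_{\{s\le1\}}\,e^{-w/4s}\sum_{j\le N}a_js^{\gamma_j}.
$$

By (1),

$$
\|R_s\|_{C^\ell}\le C\min(s^\ell,1)\qquad(s>0).\tag{6}
$$

Substituting in (5) gives

$$
h_t=\sum_{j\le N}a_j\,I_{\gamma_j}(t,w)+E_t,\tag{7}
$$

where

$$
I_z(t,w)=\int_0^1\Phi(ts^{-r})\,e^{-w/4s}s^z\,\frac{ds}s,\qquad E_t=\int_0^\infty\Phi(ts^{-r})\,R_s\,\frac{ds}s .
$$

We have $|\Phi(ts^{-r})|\le Cts^{-r}$ and $|\partial_t^k\Phi(ts^{-r})|\le C_ks^{-rk}$. So (6) lets us differentiate $E$ under the integral $\ell$ times, up to and including $t=0$. Thus $E\in C^\ell(X)$, $E_0=0$, and

$$
\frac1{k!}\,\partial_t^kE\big|_{t=0}=c_k\int_0^\infty R_s\,s^{-rk}\,\frac{ds}s\qquad(1\le k\le\ell).\tag{8}
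$$

**Step 2: identify these integrals.** For $\operatorname{Re}z<-n/2$, testing on eigensections gives $Z(z)=\int_0^\infty(p_s-P)s^{-z}\,ds/s$. On the diagonal this reads

$$
Z(z)=\sum_{j\le N}\frac{a_j}{\gamma_j-z}+\int_0^1R_s\,s^{-z}\frac{ds}s+\frac Pz+\int_1^\infty(p_s-P)\,s^{-z}\frac{ds}s,
$$

which continues $Z$ meromorphically to $\operatorname{Re}z<\ell$. For $\operatorname{Re}z>0$ we have $1/z=\int_1^\infty s^{-z}\,ds/s$. Therefore

$$
Z(z)=\sum_{j\le N}\frac{a_j}{\gamma_j-z}+\int_0^\infty R_s\,s^{-z}\,\frac{ds}s\qquad(0<\operatorname{Re}z<\ell).\tag{9}
$$

On compact sets off the diagonal, $p_s$ itself satisfies (6). There both steps apply with $R_s=p_s$ and without the sums over $j$. The continuation of $q_z$ is then the actual Schwartz kernel, because the latter is an entire family of distributions.

So off the diagonal $h$ is $C^\ell$ up to $t=0$ for every $\ell$, and it vanishes at $t=0$. Its $k$-th Taylor coefficient is $c_kZ(rk)=\frac{(-1)^k}{k!}q_{rk}$, which is zero if $rk\in\mathbb Z$. This proves (a).

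**Step 3: evaluate $I_z(t,0)$.** Let $t>0$ and $\operatorname{Re}z<0$, and write $\int_0^1=\int_0^\infty-\int_1^\infty$. Evaluate the first integral by (3), with $u=ts^{-r}$. Evaluate the second by integrating the series for $\Phi$ termwise. The result is

$$
I_z(t,0)=G(z)\,t^{z/r}+\sum_{k\ge1}\frac{c_k\,t^k}{z-rk}.\tag{10}
$$

The left side is entire in $z$ and the right side is meromorphic, so the identity holds on all of $\mathbb C$. Taking the constant Laurent coefficient at $z=\gamma_j$ gives

$$
I_{\gamma_j}(t,0)=\operatorname*{FP}_{z=\gamma_j}\big(G(z)t^{z/r}\big)+\sum_{k:\,rk\ne\gamma_j}\frac{c_k\,t^k}{\gamma_j-rk}.
$$

The last series is entire in $t$. Hence, by (7), the difference

$$
h_t-\sum_{j\le N}a_j\operatorname*{FP}_{z=\gamma_j}\big(G(z)t^{z/r}\big)
$$

is $C^\ell$ on $[0,\infty)\times\mathrm{Diag}$ and vanishes at $t=0$. By (8) and (9), its $k$-th Taylor coefficient, for $1\le k\le\ell$, is

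$$
c_k\Bigg(\sum_{j\le N,\ \gamma_j\ne rk}\frac{a_j}{\gamma_j-rk}+\int_0^\infty R_s\,s^{-rk}\frac{ds}s\Bigg)=c_k\operatorname*{FP}_{z=rk}Z(z).
$$

Since $\ell$ is arbitrary, Taylor's theorem gives (2), with all derivatives.

Lines 1 and 3 can be read off from (2), since $G$ and $Z$, respectively, are regular at the points concerned. For the other two lines use

$$
\Gamma(-z)=\frac{(-1)^m}{m!\,(m-z)}+O(1)\qquad(z\to m\in\mathbb N_0).
$$

If $rk=m\in\mathbb Z$, then $c_k=0$ and $G(m)=(-1)^{k-m}m!/k!$. For $m\ge1$, (9) also gives $q_m=(-1)^mm!\,a_{n/2+m}$. This is line 2.

If $rk\notin\mathbb Z$, then $G$ has a simple pole at $rk$ with residue $-c_k$. So

$$
\operatorname*{FP}_{z=rk}\big(G(z)t^{z/r}\big)=t^k\Big(\operatorname*{FP}_{z=rk}G(z)-\frac{c_k}r\log t\Big),
$$

which gives line 4. ∎

## 4. Proof of Theorem 2

The coefficients in (a) are universal multiples of the $a_j(x,x)$, so they are locally computable.

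For (b) we rescale a flat torus, as in [A]. The scalar Laplacian on $\mathbb R^n/L\mathbb Z^n$ has

$$
p_s(x,x)=(4\pi s)^{-n/2}+R^L_s,\qquad R_s^L=(4\pi s)^{-n/2}\sum_{m\in\mathbb Z^n\setminus\{0\}}e^{-L^2|m|^2/4s}.
$$

The first term contributes only a multiple of $t^{-n/(2r)}$ to (5). The second is positive, satisfies (6) for every $\ell$, and obeys $R^L_s=L^{-n}R^1_{s/L^2}$. So (8) gives

$$
A_k=c_k\int_0^\infty R_s^L\,s^{-rk}\,\frac{ds}s=\kappa\,L^{-n-2rk},
$$

where $\kappa$ is independent of $L$, and $\kappa\ne0$ when $rk\notin\mathbb Z$.

Any two points of any two of these tori have isometric neighbourhoods. A locally computable $C$ is therefore the same constant on all of them. Its integral $CL^n$ cannot equal $\int A_k=\kappa L^{-2rk}$ for all $L$.

For (c), the $A_k$ with $rk\notin\mathbb Z$ have just been shown to be nonzero on tori. Every other coefficient in question is a nonzero multiple of some $a_j$ with $j\in\mathbb N_0$. For $\Delta+1$ on a flat torus, $a_j(x,x)=(4\pi)^{-n/2}(-1)^j/j!\ne0$. ∎

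## 5. Proof of Theorem 3

We return to (7) and now let $w$ vary.

**Lemma 5.** *For real $\gamma$ there are an entire function $S$ on $\mathbb C^2$ and functions $\varphi,\psi\in C^\infty[0,1]$ such that, on $Q$,*

$$
I_\gamma(t,w)=S(t,w)+\rho^{2\gamma}\omega_0\big(\varphi(\omega_0)+\psi(\omega_0)\log\rho\big).
$$

*Here $\psi=0$ unless $\gamma=rk+m$ for some $k,m\in\mathbb N_0$ with $rk\notin\mathbb Z$.*

*Proof.* Put

$$
F(t,w)=\Phi(t)e^{-w/4}=\sum_{k,m}f_{km}t^kw^m,\qquad D=rt\partial_t+w\partial_w=\tfrac12\rho\partial_\rho .
$$

Then $f_{km}=0$ when $rk\in\mathbb Z$, and

$$
I_\gamma=\int_0^1F(ts^{-r},w/s)\,s^\gamma\,\frac{ds}s .
$$

All derivatives of $F$ decay exponentially on the quadrant, so $I_\gamma$ is smooth on $Q$. The operator $\gamma-D$ acts on $F(ts^{-r},w/s)s^\gamma$ as $s\partial_s$ does. Therefore

$$
(\gamma-D)I_\gamma=F .
$$

We solve this equation monomial by monomial. Set

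$$
S=\sum_{rk+m\ne\gamma}\frac{f_{km}\,t^kw^m}{\gamma-rk-m},\qquad K=\sum_{rk+m=\gamma}f_{km}\,t^kw^m .
$$

Only finitely many pairs $(k,m)$ have $rk+m\le\gamma+1$. So $S$ is entire and $K$ is a polynomial. We have

$$
(\gamma-D)S=F-K,\qquad DK=\gamma K,\qquad D\log\rho=\tfrac12 .
$$

It follows that $H=I_\gamma-S+2K\log\rho$ satisfies $DH=\gamma H$.

Thus $H$ and $K$ are each $\rho^{2\gamma}$ times a smooth function of $\omega_0$. Both vanish at $\omega_0=0$, because $F(0,w)=0$. Write $H=\rho^{2\gamma}\omega_0\varphi(\omega_0)$ and $-2K=\rho^{2\gamma}\omega_0\psi(\omega_0)$. ∎

Let $\varphi_j,\psi_j$ be the functions that Lemma 5 gives for $\gamma=\gamma_j$. If $\psi_j\ne0$, then $j-n/2=rk+m$ is positive and is not an integer. In that case $n$ is odd, $2j-n\ge1$, and $rk\in\frac12+\mathbb Z$, so $r$ is rational with even denominator.

The $a_j$ lift smoothly to $X_r$. By Borel's lemma there are $U,W\in C^\infty(X_r)$ with the same Taylor series at $\rho=0$ as the formal sums

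$$
\sum_j\rho^{2j}a_j\,\varphi_j(\omega_0)\qquad\text{and}\qquad\sum_j\rho^{2j-n-1}a_j\,\psi_j(\omega_0),
$$

respectively. Take $W=0$ if all the $\psi_j$ vanish. Put

$$
T=h-\rho^{-n}\omega_0U-\rho\log\rho\;\omega_0W .
$$

By (7) and Lemma 5, for every $\ell\ge1$ and $N=n+2\ell$,

$$
T\in C^\ell(X)+\rho^{2N+2-n}\big(C^\infty(X_r)+\log\rho\cdot C^\infty(X_r)\big).\tag{11}
$$

Near the diagonal use coordinates $(t,\xi,y)$, where $x=\exp_y\xi$ and $\xi$ is expressed in a local orthonormal frame. The vector fields $\rho^{2r}\partial_t$, $\rho\partial_\xi$ and $\partial_y$ are invariant under the dilations $(t,\xi)\mapsto(\lambda^{2r}t,\lambda\xi)$. They are therefore combinations of $\rho\partial_\rho$, $\partial_\omega$ and $\partial_y$ with smooth coefficients independent of $\rho$. So each derivative in $(t,\xi,y)$ costs at most a factor $\rho^{-2}$ as $\rho\to0$.

Since $2N+2-n>2\ell$, all derivatives of order at most $\ell$ of the second term in (11) tend to zero with $\rho$. That term thus extends by zero to a $C^\ell$ section on $X$. As $\ell$ is arbitrary, $T\in C^\infty(X)$.

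Finally, $T$ vanishes at $t=0$ off the diagonal, by Theorem 1(a) and because $\omega_0=0$ there. By continuity it vanishes on all of $\{t=0\}$. Hence $T=tV$ with $V\in C^\infty(X)$. ∎

## 6. Comparison with the statement in [A]

Theorem 1 differs from the statement in the arXiv version of [A] in four small ways.

**The sign of $B_k$.** It is opposite in [A]. As a check, take $\Delta=1-\partial_x^2$ on $\mathbb R/2\pi\mathbb Z$ and $r=1/2$. Then

$$
\sum_{m\in\mathbb Z}e^{-t\sqrt{m^2+1}}\le\coth(t/2)=2/t+O(t).
$$

The left side is $2/t+2\pi B_1\,t\log t+O(t)$, which forces $B_1\ge0$. Line 4 gives $B_1=1/(2\pi)$.

**The factor in line 2.** In [A] the factor $(-1)^{k-rk}(rk)!/k!$ is omitted. As a check, take $\Delta_{S^2}+\frac14$ on the unit sphere and $r=1/2$. The two traces are

$$
\frac1s+\frac1{12}+\frac{7s}{480}+\cdots\qquad\text{and}\qquad\frac{\cosh(t/2)}{2\sinh^2(t/2)}=\frac2{t^2}+\frac1{12}-\frac{7t^2}{960}+\cdots .
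$$

So $A_2=-a_2/2$, as line 2 says.

**The term $t^{1/(2r)}$.** For odd $n$ it appears in the proof in [A], but the sum in the statement starts one index later.

**The remainder.** In [A], truncation at exponent $N$ is said to leave $O(t^{N+1}\log t)$. Exponents may lie strictly between $N$ and $N+1$, so we use the standard meaning of $\sim$, under which the remainder has the order of the first omitted terms.
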